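\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Que}[Th]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Not}[Th]{Notation}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

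\title[A dimension-free Fujita bound]{A dimension-free Fujita bound for general polarized hyper-K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(X,L)$ be a general polarized hyper-K\"ahler variety of $K3^{[n]}$ or generalized Kummer type, and let $t$ be the divisibility of $L$. We prove that $L^{m}$ is base point free for all $m\geq t^3$, whatever the dimension and the degree, and for all $m\geq 2$ if $t\leq 2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Effective base point freeness}
Let $L$ be an ample line bundle on a smooth projective variety $X$ with trivial canonical bundle. Fujita's freeness conjecture predicts that $L^m$ is base point free for $m\geq \dim X+1$. Angehrn and Siu \cite{AS} obtained a bound that is quadratic in the dimension, and a proof of the conjecture is announced in \cite{OAI}.

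Much more is true in the two classical cases. The bound $m\geq2$ suffices on abelian varieties of any dimension, by the theorem of Lefschetz, and on $K3$ surfaces, by Mayer \cite{Mayer} and Saint-Donat \cite{SD}. Whether hyper-K\"ahler varieties behave in this way is the question behind \cite{Riess}, \cite{Varesco} and \cite{AH}. We consider the following generic form of it.

\begin{Que}\label{question}
Consider general polarized hyper-K\"ahler varieties $(X,L)$ in the two infinite series, with $L$ of fixed degree, or only of fixed divisibility. Is there a power of $L$, independent of $\dim X$, that is base point free?
\end{Que}

\subsection{Polarized hyper-K\"ahler varieties}
A \emph{hyper-K\"ahler manifold} is a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of one symplectic form. It is of \emph{$K3^{[n]}$-type} if it is a deformation of the Hilbert scheme of $n$ points on a $K3$ surface. It is of \emph{$\Kum_n$-type} if it is a deformation of a generalized Kummer variety of dimension $2n$. We always take $n\geq 2$, and we write $(-,-)$ for the Beauville--Bogomolov--Fujiki form, which is even for both types.

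\begin{Def}
A \emph{polarization} of $X$ is an ample line bundle $L$ whose first Chern class is primitive. Its \emph{degree} is $q=(L,L)$. Its \emph{divisibility} is the positive integer $t$ such that $(L,H^2(X,\bZ))=t\bZ$.
\end{Def}

Polarized varieties of a given type, degree and divisibility have a quasi-projective moduli space \cite{GHS}. It may be disconnected \cite{Apostolov}. Its connected components are irreducible, because deformations of $(X,L)$ are unobstructed. A property holds for the \emph{general} member of a component if it holds on a nonempty Zariski open subset.

Generic base point freeness has been studied in several ranges. For $K3^{[n]}$-type, the general polarization is base point free if $t=1$ and $q\geq 2n-2$, or if $t=2$ and $q\geq 2n+6$; see \cite{Debarre}. Rie\ss\ \cite{Riess} treats $K3^{[2]}$-type. Varesco \cite{Varesco} treats $\Kum_n$-type for $t=1$, along with some cases of higher divisibility. Pilastro \cite{Pilastro} allows any $t$, assuming that the degree grows at least linearly with $n$.

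For $t=1$ one can specialize $L$ to a line bundle pulled back from a symmetric product. This is impossible for $t\geq2$. For a fixed degree and any fixed $t\geq 2$, we know of no earlier bound that stays bounded as $n\to\infty$.

\subsection{The main results}
We answer Question \ref{question} in the affirmative.

\begin{Th}[{Corollary \ref{cubic bound}}]\label{main intro}
Let $(X,L)$ be a general member of any component of the moduli space of polarized varieties of $K3^{[n]}$-type or $\Kum_n$-type with divisibility $t$. Then $L^m$ is base point free for all $m\geq t^3$.
\end{Th}

Since $t$ divides $q$, this also gives a bound in terms of the degree alone. The theorem follows from a more precise statement. Set
\begin{equation}\label{constants}
k_0(q,t):=\left\lfloor \frac{2\lfloor t^2/4\rfloor}{q}\right\rfloor+1,
\qquad
j_0(t):=\begin{cases}1,& t\leq 2,\\ 3,& t=3,\\ \lfloor t^2/4\rfloor,& t\geq 4.\end{cases}
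\end{equation}

\begin{Th}[{Theorem \ref{main theorem}}]\label{precise intro}
Let $(X,L)$ be as in Theorem \ref{main intro}, of degree $q$. Then $L^{jk}$ is base point free whenever $j\geq j_0(t)$ and $k\geq k_0(q,t)$. In particular, the following hold in every dimension:
\begin{enumerate}
\item If $t\leq 2$ and $(q,t)\neq(2,2)$, then $L$ itself is base point free.
\item If $(q,t)=(2,2)$, then $L^m$ is base point free for all $m\geq 2$.
\item If $q>t^2/2$, then $L^m$ is base point free for all $m\geq j_0(t)$.
\end{enumerate}
\end{Th}

Thus Mayer's theorem holds for the general member whenever $t\leq 2$. We do not obtain a bound that is independent of $t$, and we make no claim about special members.

\subsection{Strategy of proof}
There are four steps.
\begin{enumerate}
\item[(i)] We find a pair $(Y,\cL)$ that deforms into the given component. Here $Y$ is a moduli space of stable sheaves on a $K3$ surface, or an Albanese fiber of such a moduli space on an abelian surface. The line bundle $\cL$ is Donaldson's determinant bundle, which is big and nef but in general not ample. The sheaves can be taken of rank exactly $t$. The dimension of $Y$ is then governed by their second Chern class.
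\item[(ii)] We show that each of these sheaves stays semistable on a general curve of class $kH$ for $k\geq k_0(q,t)$, regardless of its second Chern class. Here $H$ generates the N\'eron--Severi group of the surface.
\item[(iii)] On such a curve, tensoring with a suitable bundle of any rank $j\geq j_0(t)$ kills all the cohomology of the sheaf.
\item[(iv)] The corresponding theta section of $\cL^{jk}$ does not vanish at the given sheaf. Hence $\cL^{jk}$ is base point free, and this persists under small deformations.
\end{enumerate}

Producing sections of $\cL$ by restriction to curves is the method by which Le Potier \cite{LP92} and Li \cite{Li} proved that $\cL$ is semiample. Step (ii) is a Grauert--M\"ulich argument in the form given by Flenner \cite{Flenner}. His bound is already independent of the second Chern class, but it grows with $H^2$. Ours decreases with $H^2$, because the normal bundle of a curve on a symplectic surface is its canonical bundle. Step (iii) is the effective form of a theorem of Faltings \cite{Faltings}, due to Le Potier \cite{LP96}, Popa \cite{Popa} and Popa--Roth \cite{PR}.

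\subsection{Outline of the paper}
Section \ref{models} carries out step (i). Section \ref{curves} describes the universal curve on a symplectic surface, and Section \ref{restriction} deduces the restriction theorem. Section \ref{orthogonal} gives step (iii) in the form we need. The main theorems are proved in Section \ref{freeness}, and Section \ref{remarks} records what remains open.

\begin{Rem}
All varieties are complex.
\end{Rem}

\section{Polarizations and Donaldson line bundles}\label{models}

\subsection{Parallel transport}
Let $X$ be of $K3^{[n]}$-type or $\Kum_n$-type. Let $\Lambda$ be the even unimodular lattice of signature $(4,20)$ in the first case and $(4,4)$ in the second.

The positive three-dimensional subspaces of $H^2(X,\bR)$ have a natural orientation, which parallel transport preserves. Let $W(X)$ be the group of orientation-preserving isometries $h$ of $H^2(X,\bZ)$ that act on the discriminant group by a sign $\chi(h)$. We use the following facts.

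\begin{Th}\label{monodromy facts}\leavevmode
\begin{enumerate}
\item There is a canonical $O(\Lambda)$-orbit of primitive embeddings $\iota\colon H^2(X,\bZ)\to\Lambda$, and it is compatible with parallel transport. The orthogonal complement of the image is generated by a vector $v$ with $v^2=2n-2$ for $K3^{[n]}$-type and $v^2=2n+2$ for $\Kum_n$-type \cite[Corollary 9.5]{Markman11}, \cite[Theorem 4.9]{Wieneck}.
\item The monodromy group of $H^2(X,\bZ)$ is $W(X)$ for $K3^{[n]}$-type \cite[\S 9]{Markman11}. It is the kernel of $\det\cdot\chi$ on $W(X)$ for $\Kum_n$-type \cite{Markman23}, \cite{Mongardi}.
\item Two polarized varieties lie in the same component of the moduli space if a parallel transport operator takes one polarization to the other \cite[Corollary 7.4]{Markman11}.
\end{enumerate}
\end{Th}

Now let $L$ be a polarization of degree $q$ and divisibility $t$. Fix $\iota$ and $v$ as above, and put $\ell:=\iota(c_1(L))$. As in \cite{Apostolov}, we consider the saturation $N$ of $\bZ v+\bZ\ell$ in $\Lambda$.

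\begin{Lem}\label{basis}
There are a basis $\ell,u$ of $N$ and an integer $c$ prime to $t$ such that $v=tu+c\ell$. The integer $s:=-(u,\ell)$ equals $cq/t$.
\end{Lem}
\begin{proof}
The restriction $\Lambda\to N^\vee$ is surjective, since $\Lambda$ is unimodular and $N$ is primitive. It therefore maps $v^\perp$ onto the dual of $N/\bZ v\cong\bZ$. Since $(\ell,v^\perp)=t\bZ$, the sublattice $\bZ v+\bZ\ell$ has index $t$ in $N$.

Complete the primitive vector $\ell$ to a basis $\ell,u$ of $N$. After changing the sign of $u$ if necessary, we have $v=tu+c\ell$. As $v$ is primitive, $c$ is prime to $t$. The last assertion is the equation $(v,\ell)=0$.
\end{proof}

\subsection{A moduli space of sheaves of rank $t$}\label{the model}

\begin{Not}\label{surface}
For the rest of the paper, $S$ is a $K3$ or abelian surface with $\NS(S)=\bZ H$, where $H$ is ample and $H^2=q$. Such surfaces exist for every even $q>0$. When $X$ is given, we take a $K3$ surface for $K3^{[n]}$-type and an abelian surface for $\Kum_n$-type.
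\end{Not}

The lattice $H^{ev}(S,\bZ)$, with the Mukai pairing
\[
\langle (r,D,a),(r',D',a')\rangle=D\cdot D'-ra'-ar',
\]
is isometric to $\Lambda$. With the data of Lemma \ref{basis}, set
\[
\ell_S:=(0,H,s),\qquad u_S:=(1,0,-u^2/2),\qquad v_S:=tu_S+c\ell_S .
\]
Thus $v_S$ has rank $t$ and first Chern class $cH$.

The vectors $\ell_S,u_S$ have the same Gram matrix as $\ell,u$. They span a primitive sublattice, because $H$ is primitive. Primitive embeddings of a positive definite even lattice of rank two in $\Lambda$ are unique up to isometry \cite[Theorem 1.14.4]{Nikulin}. Hence there is an isometry
\begin{equation}\label{isometry f}
f\colon\Lambda\to H^{ev}(S,\bZ),\qquad f(\ell)=\ell_S,\quad f(v)=v_S.
\end{equation}

Let $M$ be the moduli space of Gieseker semistable sheaves on $S$ with Mukai vector $v_S$. They are all $\mu$-stable, since $c$ is prime to $t$. Put $Y:=M$ if $S$ is a $K3$ surface, and let $Y$ be a fiber of the Albanese map of $M$ if $S$ is abelian. By \cite{OGrady} and \cite[Theorems 0.1, 0.2 and 8.1]{Yoshioka}, $Y$ is a projective hyper-K\"ahler manifold of the same deformation type as $X$, and Mukai's homomorphism
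\[
\theta\colon v_S^\perp\to H^2(Y,\bZ)
\]
is an isometry. The embedding $\theta^{-1}$ lies in the canonical orbit of Theorem \ref{monodromy facts}(1); see \cite[Example 9.6]{Markman11} and \cite[\S4]{Wieneck}.

Let $\xi\in K_0(S)$ satisfy $\chi(E\otimes\xi)=0$ for $[E]\in M$. There is then a line bundle $\lambda(\xi)$ on $M$ whose pullback to the base $T$ of any family $\cE$ is $\det R\mathrm{pr}_{T*}(\cE\otimes\xi)$ \cite[\S 8.1]{HL}. By Grothendieck--Riemann--Roch,
\begin{equation}\label{GRR}
c_1(\lambda(\xi)|_Y)=\pm\,\theta(v(\xi)^\vee).
\end{equation}
Here $(r,D,a)^\vee=(r,-D,a)$, and the sign depends only on the convention for $\theta$.

\begin{Def}\label{Donaldson}
The \emph{Donaldson line bundle} on $Y$ is $\cL:=\lambda(\xi_1)^{-1}|_Y$, where $\xi_1$ is a class with Mukai vector $(0,H,-s)$.
\end{Def}

This makes sense because $\chi(E\otimes\xi_1)=cq-ts=0$. By \eqref{GRR} we have $c_1(\cL)=\pm\theta(\ell_S)$, so $(\cL,\cL)=q$.

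\begin{Prop}\label{transport}
There is a parallel transport operator $H^2(X,\bZ)\to H^2(Y,\bZ)$ that takes $c_1(L)$ to $c_1(\cL)$.
\end{Prop}
\begin{proof}
Put $\phi:=\pm\,\theta\circ f\circ\iota$, with $f$ as in \eqref{isometry f} and the sign chosen so that $\phi(c_1(L))=c_1(\cL)$.

The orthogonal complement of $H$ in $H^2(S,\bZ)$ contains a hyperbolic plane, and hence vectors $e_+$ and $e_-$ of squares $2$ and $-2$. The reflections in $(0,e_\pm,0)$ fix $v_S$ and $\ell_S$. They therefore induce isometries $R_\pm$ of $H^2(Y,\bZ)$ that fix $c_1(\cL)$, act trivially on the discriminant group, and have determinant $-1$. The isometry $R_+$ reverses the orientation and $R_-$ preserves it. Replacing $\phi$ by $R_+\phi$ if necessary, we may assume that $\phi$ preserves orientations.

Let $\psi\colon H^2(X,\bZ)\to H^2(Y,\bZ)$ be any parallel transport operator. By Theorem \ref{monodromy facts}(1), $\phi\psi^{-1}$ extends to an isometry of $H^{ev}(S,\bZ)$. The extension takes $v_S$ to $\pm v_S$, so $\phi\psi^{-1}\in W(Y)$. By Theorem \ref{monodromy facts}(2), at least one of $\phi\psi^{-1}$ and $R_-\phi\psi^{-1}$ is a monodromy operator. Thus $\phi$ or $R_-\phi$ is the required operator.
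\end{proof}

\section{The universal curve on a symplectic surface}\label{curves}

Let $(S,H)$ be as in Notation \ref{surface}, and fix $k\geq1$. Let $P$ be the variety of line bundles on $S$ of class $kH$; it is a point if $S$ is a $K3$ surface. The effective divisors of class $kH$ form a projective bundle $\overline B\to P$. They have arithmetic genus $g=k^2q/2+1\geq 2$, and $\dim\overline B=g$ for both kinds of surface.

We recall some facts about the linear systems $|A|$ with $A\in P$; see \cite{SD} and \cite[\S 10.1]{BL}. They are base point free unless $S$ is abelian, $k=1$ and $q\leq 4$. In the exceptional case with $q=4$, the system $|A|$ is a pencil with exactly four base points. In every case the general member of $|A|$ is a smooth connected curve.

Let $B\subset\overline B$ be the open set of smooth curves, and let
\[
B\xleftarrow{\ \pi\ }\cC\xrightarrow{\ p\ }S
\]
be the universal curve. For $[C]\in B$, the normal bundle of $C$ is $\omega_C$. Since $h^0(\omega_C)=g=\dim B$, the Hilbert scheme is smooth at $[C]$ and $T_{[C]}B=H^0(C,\omega_C)$.

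\begin{Lem}\label{vertical tangent}
The morphism $p$ is smooth. For every $[C]\in B$, the restriction of $T_{\cC/S}$ to $C=\pi^{-1}([C])$ is semistable of slope $-2$.
\end{Lem}
\begin{proof}
The tangent space of $\cC$ at $([C],x)$ consists of the pairs $(\sigma,\eta)$ in $H^0(\omega_C)\oplus T_xS$ such that $\eta$ has image $\sigma(x)$ in the normal space of $C$. As $\omega_C$ is globally generated, $dp$ is surjective, and
\[
T_{\cC/S}|_C=\ker\big(H^0(\omega_C)\otimes\cO_C\to\omega_C\big).
\]
This bundle has rank $g-1$ and degree $2-2g$. It is semistable for every smooth curve of genus at least two, by Paranjape and Ramanan \cite{PRam}.
\end{proof}

In particular, a general curve in $B$ avoids any given finite subset of $S$.

\begin{Lem}\label{degrees}
Assume that $kq>2$.
\begin{enumerate}
\item The field $\bC(S)$ is algebraically closed in $\bC(\cC)$.
\item Let $B'\subset B$ be open and nonempty. The degree on the fibers of $\pi$ of any line bundle on $\pi^{-1}(B')$ is divisible by $kq$.
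\end{enumerate}
\end{Lem}
\begin{proof}
Let $\overline\cC\subset\overline B\times S$ be the universal divisor. Let $Z\subset S\times P$ be the set of pairs $(x,A)$ such that $x$ is a base point of $|A|$. The assumption gives $\dim|A|\geq1$. Over the complement of $Z$, the map $\overline\cC\to S\times P$ is therefore the projectivization of a vector bundle. Its fiber over $(x,A)$ is the hyperplane of curves in $|A|$ that pass through $x$. So $\cC$ is birational over $S$ to the product of $S\times P$ with a projective space, which proves (1).

The Picard group of this projective bundle is generated by $\cO_{\overline B}(1)$ and by pullbacks from $S\times P$. The first has degree zero on the fibers of $\pi$. A line bundle on $S\times P$ has class $aH$ on each $S\times\{A\}$, for some integer $a$, and so has degree $akq$ on the fibers of $\pi$. Line bundles extend from open subsets of a smooth variety, so (2) follows when $Z$ is empty.

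It remains to treat the case where $S$ is abelian, $k=1$ and $q=4$. The group $S$ acts transitively on $P$ by translation. The stabilizer of $A$ has order four and acts freely on the four base points of $|A|$. Hence $Z$ is a single orbit, and $Z\to P$ is \'etale of degree four. The preimage $Z\times_PB'$ of $Z$ is then an irreducible divisor in $\pi^{-1}(B')$, of degree $4=kq$ on the fibers. This divisor and the line bundles above generate the Picard group of $\pi^{-1}(B')$.
\end{proof}

\section{A restriction theorem}\label{restriction}

The proof of the next theorem follows the pattern of \cite{Flenner} and \cite[\S\S 3.1 and 7.1]{HL}, with the two lemmas above as input.

\begin{Th}\label{restriction theorem}
Let $(S,H)$ be as in Notation \ref{surface}, and let $E$ be a $\mu$-semistable torsion-free sheaf of rank $r$ on $S$. Suppose that
\[
kq>2\lfloor r^2/4\rfloor .
\]
Then, for a general smooth curve $C$ of class $kH$, the sheaf $E$ is locally free along $C$ and $E|_C$ is semistable.
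\end{Th}
\begin{proof}
The locus $S^\circ$ where $E$ is locally free has finite complement, so it contains the general curve $C$. This settles the case $r=1$. Let $r\geq2$, so that $kq>2$. Semistability is an open condition. We may therefore suppose, for a contradiction, that $E|_C$ is unstable for general $C$.

By the existence of relative Harder--Narasimhan filtrations \cite[Theorem 2.3.2]{HL}, there is a nonempty open set $B'\subset B$ with the following properties. The family $\cC':=\pi^{-1}(B')$ maps into $S^\circ$, and on $\cC'$ there are subbundles
\[
0=\cF_0\subset\cF_1\subset\dots\subset\cF_l=p^*E,\qquad l\geq 2,
\]
that restrict to the Harder--Narasimhan filtration on each fiber of $\pi$.

Let $r_i$ be the rank of $\cF_i/\cF_{i-1}$ and $\mu_i$ its slope on the fibers. Lemma \ref{degrees}(2), applied to the determinants, shows that $r_i\mu_i\in kq\bZ$. Since $\mu_1>\mu_2$ and $r_1+r_2\leq r$, we obtain
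\begin{equation}\label{gap}
\mu_1-\mu_2\geq\frac{kq}{r_1r_2}\geq\frac{kq}{\lfloor r^2/4\rfloor}>2 .
\end{equation}

Put $\cQ:=p^*E/\cF_1$. The subbundle $\cF_1$ defines a morphism $\gamma\colon\cC'\to\mathrm{Gr}(r_1,E|_{S^\circ})$ over $S^\circ$. Its differential along the fibers of $p$ is a homomorphism
\[
\beta\colon T_{\cC'/S}\otimes\cF_1\to\cQ .
\]
In characteristic zero, tensor products of semistable bundles on a curve are semistable. So, by Lemma \ref{vertical tangent}, the source of $\beta$ restricts on each fiber $C$ of $\pi$ to a semistable bundle of slope $\mu_1-2$. The maximal slope of $\cQ|_C$ is $\mu_2$. By \eqref{gap}, $\beta$ vanishes on every fiber, and hence $\beta=0$.

It follows that $d\gamma$ has rank two. The closure of the image of $\gamma$ is thus a surface, generically finite over $S$. It is birational to $S$ by Lemma \ref{degrees}(1). This rational section of the Grassmann bundle defines a saturated subsheaf $E'\subset E$ of rank $r_1$, and $p^*E'$ agrees with $\cF_1$ at the generic point of $\cC'$.

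A general curve $C$ avoids the finitely many points at which $E/E'$ is not locally free. Then $E'|_C$ and $\cF_1|_C$ are subbundles of $E|_C$ that agree generically, so they are equal. We conclude that
\[
\frac{c_1(E')\cdot kH}{r_1}=\mu_1>\frac{c_1(E)\cdot kH}{r},
\]
contrary to the semistability of $E$.
\end{proof}

\section{Orthogonal bundles on curves}\label{orthogonal}

Let $C$ be a smooth connected projective curve of genus $g\geq 2$. For a vector bundle $G$ on $C$, let $Q_{\rho,\tau}(G)$ be the Quot scheme of subsheaves of $G$ of rank $\rho$ and degree $-\tau$.

\begin{Th}[{\cite[Theorem 4.1]{PR}}]\label{Quot bound}
Let $G$ have rank $r$, and let $0<\rho<r$. Let $\tau_\rho$ be the least integer for which $Q_{\rho,\tau_\rho}(G)$ is nonempty. Then, for all $\tau\geq\tau_\rho$,
\[
\dim Q_{\rho,\tau}(G)\leq\rho(r-\rho)+(\tau-\tau_\rho)r .
\]
\end{Th}

The next proposition is not new; see \cite{LP96}, \cite{Popa} and \cite{PR}. We recall the dimension count in order to fix the constant.

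\begin{Prop}\label{orthogonal bundle}
Let $G$ be a semistable bundle on $C$ of rank $r$ and integral slope. For every $j\geq j_0(r)$ there is a vector bundle $F$ of rank $j$ such that
\[
H^0(C,G\otimes F)=H^1(C,G\otimes F)=0 .
\]
\end{Prop}
\begin{proof}
After twisting by a line bundle we may assume that $\deg G=0$. By Riemann--Roch, it suffices to find a bundle $A=F^\vee$ of rank $j$ and degree $j(1-g)$ with $\Hom(A,G)=0$. Bundles of this rank and degree form an irreducible stack of dimension $-\chi(A,A)$, and the vanishing is an open condition on it. Since $j_0$ is nondecreasing, we may pass to the Jordan--H\"older factors of $G$ and assume that $G$ is stable.

If $r\leq2$, there is a line bundle with the required property by Raynaud \cite{Raynaud}, and we take the sum of $j$ copies. Let $r\geq3$, so that $j\geq r$ and $j\geq\lfloor r^2/4\rfloor$.

Suppose that $\Hom(A,G)\neq0$ for all $A$. Then the stack of pairs $(A,\varphi)$ with $\varphi\colon A\to G$ nonzero has dimension at least $1-\chi(A,A)$. Stratify it by the rank $\rho$ and the degree $-\tau$ of the image $I$ of $\varphi$. A point of a stratum consists of a point $I$ of $Q_{\rho,\tau}(G)$, a bundle $K$, and an extension $0\to K\to A\to I\to0$.

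The bundles $K$ form a stack of dimension $-\chi(K,K)$. For fixed $I$ and $K$, the extensions form the stack $[\Ext^1(I,K)/\Hom(I,K)]$, of dimension $-\chi(I,K)$. Riemann--Roch gives $\chi(A,I)=-j\tau$. The stratum therefore has dimension
\[
\dim Q_{\rho,\tau}(G)-\chi(A,K)=\dim Q_{\rho,\tau}(G)-\chi(A,A)-j\tau .
\]
Hence $\dim Q_{\rho,\tau}(G)>j\tau$ for some $\rho\geq1$ and some $\tau$.

If $\rho=r$, the quotients are torsion sheaves of length $\tau$, and $\dim Q_{r,\tau}(G)=r\tau\leq j\tau$. If $\rho<r$, then $\tau_\rho\geq1$ by stability, and Theorem \ref{Quot bound} gives
\[
\dim Q_{\rho,\tau}(G)\leq\lfloor r^2/4\rfloor+(\tau-1)r\leq j\tau .
\]
In both cases we have a contradiction.
\end{proof}

\section{Base point freeness}\label{freeness}

\subsection{The Donaldson line bundle}

\begin{Prop}\label{Donaldson free}
Let $(Y,\cL)$ be as in \S\ref{the model}. Then $\cL^{jk}$ is base point free for all $j\geq j_0(t)$ and $k\geq k_0(q,t)$.
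\end{Prop}
\begin{proof}
Let $[E]\in Y$. The sheaf $E$ is $\mu$-stable of rank $t$, and $kq>2\lfloor t^2/4\rfloor$ by \eqref{constants}. Theorem \ref{restriction theorem} provides a smooth curve $C$ of class $kH$ such that $E|_C$ is a semistable vector bundle. Its slope is $ckq/t=ks$, an integer. By Proposition \ref{orthogonal bundle}, there is a bundle $F$ of rank $j$ on $C$ such that $E\otimes F$ has no cohomology.

Regard $F$ as a sheaf on $S$. We have $c_1(F)=jkH$ and
\[
0=\chi(E\otimes F)=t\chi(F)+jk\,cq .
\]
Hence $v(F)=jk\,(0,H,-s)$. A line bundle on $Y$ is determined by its first Chern class, so \eqref{GRR} gives
\[
\lambda(F)^{-1}|_Y\cong\cL^{jk}.
\]

Let $\cE$ be a family of sheaves in $M$, with base $T$. Each member $E'$ is torsion-free, so $E'\otimes^{L}F$ is a sheaf supported on $C$. Its cohomology lies in degrees $0$ and $1$, and its Euler characteristic is zero. Locally on $T$, the complex $R\mathrm{pr}_{T*}(\cE\otimes^L F)$ is therefore represented by a map between two vector bundles of the same rank.

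The determinant of this map is a canonical section of the inverse of the determinant line bundle. It is compatible with base change and with isomorphisms of families, so it descends to a section of $\lambda(F)^{-1}$ on $M$. This section vanishes at $[E']$ exactly when $E'\otimes F$ has nonzero cohomology. In particular, it does not vanish at $[E]$.
\end{proof}

\subsection{Deformation to the general member}

\begin{Th}\label{main theorem}
Let $\fM$ be a component of the moduli space of polarized varieties of $K3^{[n]}$-type or $\Kum_n$-type, of degree $q$ and divisibility $t$. There is a nonempty Zariski open set $U\subset\fM$ such that $L^{jk}$ is base point free for all $(X,L)\in U$, all $j\geq j_0(t)$ and all $k\geq k_0(q,t)$.
\end{Th}
\begin{proof}
The products $jk$ in the statement generate an additive semigroup of positive integers. Finitely many of them, say $m_1,\dots,m_a$, already generate it. Tensor products of base point free line bundles are base point free, so it suffices to treat these exponents.

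By Kodaira vanishing, the formation of $H^0(X,L^{m_i})$ commutes with base change in polarized families. Hence the locus $U\subset\fM$ where all the $L^{m_i}$ are base point free is Zariski open. We must show that it is nonempty.

Choose $(X,L)\in\fM$, and let $(Y,\cL)$ be the pair constructed from it in \S\ref{the model}. The bundles $\cL^{m_i}$ are base point free by Proposition \ref{Donaldson free}. So $\cL$ is nef, and it is big because $(\cL,\cL)=q>0$. By Kawamata--Viehweg vanishing, the $\cL^{m_i}$ have no higher cohomology.

Let $(Y_b,\cL_b)_{b\in\Delta}$ be the universal deformation of the pair $(Y,\cL)$. Its base $\Delta$ is a smooth hypersurface in the Kuranishi space of $Y$ \cite[\S1]{Huybrechts}. By the vanishing just noted, all sections of $\cL^{m_i}$ extend to the nearby fibers. After shrinking $\Delta$, every $\cL_b^{m_i}$ is therefore base point free.

The class $c_1(\cL)$ is primitive. By the local Torelli theorem, $\Pic(Y_b)=\bZ\cL_b$ for very general $b$. For such $b$, the K\"ahler manifold $Y_b$ carries the big line bundle $\cL_b$, so it is projective. Since its Picard rank is one, $\cL_b$ is ample. By Proposition \ref{transport} and Theorem \ref{monodromy facts}(3), the pair $(Y_b,\cL_b)$ lies in $\fM$, and hence in $U$.
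\end{proof}

The three special cases in Theorem \ref{precise intro} follow from \eqref{constants}. Indeed, $k_0(q,t)=1$ whenever $q>t^2/2$. This covers $t=1$, and also $t=2$ with $q>2$. In the remaining case $k_0(2,2)=2$.

\begin{Cor}\label{cubic bound}
For $(X,L)\in U$, the line bundle $L^m$ is base point free for all $m\geq t^3$.
\end{Cor}
\begin{proof}
The case $t\leq2$ has just been settled. If $t=3$, then $6$ divides $q$, so $k_0(q,3)=1$ and every $m\geq3$ works.

Let $t\geq 4$, and write $k_0=k_0(q,t)$ and $j_0=j_0(t)$. Every integer that is at least $k_0(k_0-1)$ is a combination of $k_0$ and $k_0+1$ with nonnegative integer coefficients. Hence every integer
\[
m\geq(2k_0+1)j_0+k_0(k_0-1)
\]
can be written as $m=jk_0+j'(k_0+1)$ with $j,j'\geq j_0$. For such $m$, the bundle $L^m$ is base point free by Theorem \ref{main theorem}. Since $q\geq t$, we have $k_0\leq t/2+1$, and the lower bound above is at most
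\[
\frac{(t+3)t^2}{4}+\frac{t(t+2)}{4}\leq t^3 .\qedhere
\]
\end{proof}

\begin{Cor}
For $(X,L)\in U$, the Seshadri constant of $L$ is at least $1/(j_0(t)\,k_0(q,t))$ at every point of $X$.
\end{Cor}
\begin{proof}
An ample and base point free line bundle has Seshadri constant at least $1$ at every point \cite[Example 5.1.18]{Lazarsfeld}. Apply this to $L^{j_0(t)k_0(q,t)}$.
\end{proof}

\section{Remarks on the remaining questions}\label{remarks}

\begin{Rem}
We do not know whether the dependence on $t$ can be removed. It cannot be removed by choosing sheaves of smaller rank. On a moduli space of sheaves of rank $r$, the Donaldson class is orthogonal to the vector $(0,0,1)$. In the notation of Lemma \ref{basis}, pairing the equation $v=tu+c\ell$ with that vector shows that $t$ divides $r$. On the other hand, any improvement of the constant in Proposition \ref{orthogonal bundle} improves Theorem \ref{main theorem} in the same way.
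\end{Rem}

\begin{Rem}
The proof does not describe the complement of $U$ in $\fM$. Nor does it give a bound for very ampleness that is independent of the dimension. To obtain one by this method, one would have to show that a bounded power of $\cL$ embeds the contraction of $Y$ defined by $\cL$, including at its singular points.
\end{Rem}

\begin{thebibliography}{GHS10}

\bibitem[AH25]{AH} D. Agostini and A. H\"oring, \emph{Fixed divisors on hyperk\"ahler manifolds}, arXiv:2511.11226.

\bibitem[AS95]{AS} U. Angehrn and Y.-T. Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. \textbf{122} (1995), 291--308.

\bibitem[Apo14]{Apostolov} A. Apostolov, \emph{Moduli spaces of polarized irreducible symplectic manifolds are not necessarily connected}, Ann. Inst. Fourier \textbf{64} (2014), 189--202.

\bibitem[BL04]{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

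\bibitem[Deb18]{Debarre} O. Debarre, \emph{Hyperk\"ahler manifolds}, arXiv:1810.02087.

\bibitem[Fal93]{Faltings} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem[Fle84]{Flenner} H. Flenner, \emph{Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. \textbf{59} (1984), 635--650.

\bibitem[GHS10]{GHS} V. Gritsenko, K. Hulek and G. K. Sankaran, \emph{Moduli spaces of irreducible symplectic manifolds}, Compos. Math. \textbf{146} (2010), 404--434.

\bibitem[Huy99]{Huybrechts} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999), 63--113.

\bibitem[HL10]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Laz04]{Lazarsfeld} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

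\bibitem[LP92]{LP92} J. Le Potier, \emph{Fibr\'e d\'eterminant et courbes de saut sur les surfaces alg\'ebriques}, Complex projective geometry, London Math. Soc. Lecture Note Ser. 179, 1992, 213--240.

\bibitem[LP96]{LP96} J. Le Potier, \emph{Module des fibr\'es semi-stables et fonctions th\^eta}, Moduli of vector bundles, Lecture Notes in Pure and Appl. Math. 179, 1996, 83--101.

\bibitem[Li93]{Li} J. Li, \emph{Algebraic geometric interpretation of Donaldson's polynomial invariants}, J. Differential Geom. \textbf{37} (1993), 417--466.

\bibitem[Mar11]{Markman11} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, Complex and differential geometry, Springer Proc. Math. 8, 2011, 257--322.

\bibitem[Mar23]{Markman23} E. Markman, \emph{The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians}, J. Eur. Math. Soc. \textbf{25} (2023), 231--321.

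\bibitem[May72]{Mayer} A. Mayer, \emph{Families of $K$-$3$ surfaces}, Nagoya Math. J. \textbf{48} (1972), 1--17.

\bibitem[Mon16]{Mongardi} G. Mongardi, \emph{On the monodromy of irreducible symplectic manifolds}, Algebr. Geom. \textbf{3} (2016), 385--391.

\bibitem[Nik80]{Nikulin} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem[O'G97]{OGrady} K. O'Grady, \emph{The weight-two Hodge structure of moduli spaces of sheaves on a $K3$ surface}, J. Algebraic Geom. \textbf{6} (1997), 599--644.

\bibitem[Ope26]{OAI} OpenAI, \emph{Fujita's freeness conjecture}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[PR88]{PRam} K. Paranjape and S. Ramanan, \emph{On the canonical ring of a curve}, Algebraic geometry and commutative algebra, Vol. II, Kinokuniya, 1988, 503--516.

\bibitem[Pil26]{Pilastro} A. Pilastro, \emph{On Fujita's conjecture for a general hyperk\"ahler manifold in the standard series of examples}, arXiv:2602.12439.

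\bibitem[Pop01]{Popa} M. Popa, \emph{Dimension estimates for Hilbert schemes and effective base point freeness on moduli spaces of vector bundles on curves}, Duke Math. J. \textbf{107} (2001), 469--495.

\bibitem[PR03]{PR} M. Popa and M. Roth, \emph{Stable maps and Quot schemes}, Invent. Math. \textbf{152} (2003), 625--663.

\bibitem[Ray82]{Raynaud} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem[Rie21]{Riess} U. Rie\ss, \emph{On the non-divisorial base locus of big and nef line bundles on $K3^{[2]}$-type varieties}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{151} (2021), 52--78.

\bibitem[SD74]{SD} B. Saint-Donat, \emph{Projective models of $K$-$3$ surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem[Var22]{Varesco} M. Varesco, \emph{Towards generic base-point-freeness for hyperk\"ahler manifolds of generalized Kummer type}, arXiv:2211.11485.

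\bibitem[Wie18]{Wieneck} B. Wieneck, \emph{Monodromy invariants and polarization types of generalized Kummer fibrations}, Math. Z. \textbf{290} (2018), 347--378.

\bibitem[Yos01]{Yoshioka} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. \textbf{321} (2001), 817--884.

\end{thebibliography}

\end{document}
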